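\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.08in]{geometry}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Rh}{\widehat{\mathbb R}}
\newcommand{\Sh}{\mathcal K}
\newcommand{\AllSh}{\mathcal S}
\newcommand{\Blev}{\mathcal B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\conv}{\operatorname{conv}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em}
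\title[Holes in polynomial shadows]{Holes in polynomial shadows. Minimal degree and effective bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C15; Secondary 31A35, 14P25}
\keywords{Polynomial derivatives, limiting core, holes, caustics, maximum principle}

\begin{document}
\begin{abstract}
The zeros of all derivatives of $P^n$ converge, as $n\to\infty$, to a
compact connected set, the limiting core of the polynomial $P$. H\"agg
and Shapiro found cores with $s$ distinct roots and $\binom{s-2}2$
holes, using two roots of unspecified large multiplicity, and asked for
the least degree in which a hole occurs. We show that this degree is
four. Every polynomial with at most three distinct roots has a
contractible core, while $\binom{s-2}2$ holes occur for every prescribed
list of $s$ multiplicities. In particular, $\binom{d-2}2$ holes occur on
an open set of polynomials of degree $d$. We also show that the bound
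$\binom{s-2}2$ is not asymptotically sharp: the largest number of holes
for $s$ distinct roots is at least $s^2-O(s)$. It is at most $O(s^5)$,
whatever the multiplicities. Almost every line meets the core in at most
$2s-3$ components, and this is optimal up to an additive constant.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\begingroup\small\tableofcontents\endgroup

\section{Introduction}\label{sec:intro}
By the Gauss--Lucas theorem, the zeros of all derivatives of all powers
of a polynomial lie in the convex hull of its roots. The part of the hull
that they fill is connected in the limit, but H\"agg and Shapiro
\cite{HS2} discovered that it can have holes. Their construction needs a
very large degree, and their upper bound for the number of holes gives no
rate of growth. In this paper we find the exact point at which holes
begin to occur, and we improve the bounds on their number from both sides.

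\subsection{Cores and holes}
Let $P$ be a nonconstant complex polynomial, and let $\mathcal Z_{P,n}$
be the set of zeros of $(P^n)^{(m)}$, $0\le m<n\deg P$. The \emph{full
shadow} $\AllSh_P$ is the closure of $\bigcup_n\mathcal Z_{P,n}$. The
\emph{core} $\Sh_P$ is the Hausdorff limit of $\mathcal Z_{P,n}$, which
exists by \cite{HS1}. A \emph{hole} of a compact planar set is a bounded
component of its complement. The holes of $\Sh_P$ and $\AllSh_P$ are in
bijection \cite[Proposition~1.1]{HS2}, so every count of holes below
applies to both sets.

Theorem~1.2 of \cite{HS2} states that, for $k\ge2$ and all sufficiently
large $N$, the core of
\[
 (z^2-1)^N\prod_{j=1}^k(z-j-2-i)
\]
has at least $\binom k2$ holes, and that this survives small changes of
the coefficients. No value of $N$ is obtained. Problem~7.1 of that paper
asks for the least degree of a polynomial with a hole, and for the
largest number of holes when the degree or the number of distinct roots
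is given.

\subsection{The results}
We call a lower bound for the number of holes of $\Sh_P$ \emph{robust} if
it holds for all polynomials of the same degree with coefficients close
to those of $P$. Our first theorem answers the first question and removes
the large multiplicities.

\begin{theorem}[Minimal degree]\label{thm:A}
\leavevmode
\begin{enumerate}
\item If $P$ has at most three distinct roots, then $\Sh_P$ is
contractible.
\item For every $s\ge4$ and all positive integers $r_1,\dots,r_s$, there
are distinct $a_1,\dots,a_s\in\C$ such that the core of
$\prod_j(z-a_j)^{r_j}$ robustly has at least $\binom{s-2}2$ holes.
\end{enumerate}
Hence the least degree, and the least number of distinct roots, for which
a hole occurs are both four. For every $d\ge4$, a nonempty open set of
polynomials of degree $d$ has at least $\binom{d-2}2$ holes.
\end{theorem}

Let $H(s)$ be the largest number of holes of the core of a polynomial with
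at most $s$ distinct roots. It is finite by \cite[Theorem~4.2]{HS2}.
Theorem~\ref{thm:A} shows that $\binom{s-2}2$ is the correct value for
$s=3$. For large $s$ it can be asymptotically doubled.

\begin{theorem}[The number of holes]\label{thm:B}
There is an absolute constant $C_0$ such that $H(s)\le C_0s^5$ for all
$s$. For $s\ge64$,
\[
 H(s)\ge(s-63)(s-64),
\]
and the examples are robust.
\end{theorem}

We have not determined the order of growth of $H(s)$; see
Section~\ref{sec:questions}. For the corresponding question on lines we
obtain the sharp asymptotics.

\begin{theorem}[Sections by lines]\label{thm:C}
If $P$ has $s\ge2$ distinct roots, then almost every line meets $\Sh_P$
in at most $2s-3$ components. For every $s\ge64$ there is such a
polynomial for which a nonempty open set of lines meets $\Sh_P$ in at
least $2s-124$ components.
\end{theorem}

The upper bounds rest on a maximum principle. Over a straight line, the
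critical heights that govern the core satisfy an elliptic equation. As a
result, the line can enter and leave the core only by crossing an
algebraic curve, the caustic, and these crossings can be counted by an
Euler characteristic. For three roots we add a monotonicity property
derived from the Budan--Fourier theorem.

There are two constructions of holes. A distant root adds to the core a
thin neighborhood of a ray issuing from the centroid, regardless of
multiplicities; this gives Theorem~\ref{thm:A}(ii). A root of small
relative multiplicity adds a thin strip. We arrange that each such strip
meets every earlier one twice, which gives the factor two in
Theorem~\ref{thm:B}.

\subsection{Relation to earlier work and organization}
Derivatives of powers were studied at a fixed ratio $m/n$ in \cite{BHS}.
We use the barrier theory of \cite{HS1}, in the weighted form of
\cite{HS2}. Two further ideas come from \cite{HS2}: detecting holes by
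the winding numbers of paths in the core, and the square-root scaling near
a small mass. Lemma~\ref{lem:local} extends \cite[Theorem~6.1]{HS2}, which
produces the middle part of a local arc, by showing that there is no
other support nearby.

In \cite{HS3} the cores of each degree are shown to form a semialgebraic
family. Their boundaries are described there by critical values and by
pairs of saddles at which $|P|$ and $|P'|$ agree. The symmetric pairs in
Proposition~\ref{prop:max} are related to the second alternative. The
Burgers equation for repeated differentiation appears in \cite{MFR}. Its
elliptic form is familiar from limit shapes \cite{KO} and free convolution
powers \cite{ST}, and our use of it was suggested by the convexity of the
complementary components of an amoeba \cite{GKZ}.

Section~\ref{sec:prelim} collects the analytic tools.
Section~\ref{sec:lines} proves the maximum principle and the upper bound
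for lines. Section~\ref{sec:upper} bounds the number of holes, and
Section~\ref{sec:three} treats three roots. The two constructions occupy
Sections~\ref{sec:far} and~\ref{sec:small}.

\section{Barriers and selected saddles}\label{sec:prelim}
We first recall the description of the core by saddle points, and then
record how it behaves under perturbation.

\subsection{The weighted setting}
Let $\eta=\sum_{a\in A}p_a\delta_a$ have $s=|A|\ge2$ positive masses, total
mass $M$, and centroid $c$. In \cite{HS2} one has $M=1$; the general case
is obtained by dividing both $\eta$ and the parameter $t$ below by $M$. Put
\[
 C(w)=\sum_{a\in A}\frac{p_a}{w-a},\qquad G=\frac1C,\qquad
 F_t(w)=w-tG(w).
\]
For $z\notin A$ and $0<t<M$, the \emph{landscape} is
\[
 L_{z,t}(w)=\sum_{a\in A}p_a\log|w-a|-t\log|w-z|.
\]
It tends to $+\infty$ at its two \emph{ends} $z$ and $\infty$. Its
\emph{saddles} are the $s$ solutions of $F_t(w)=z$, that is, of
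$C(w)=t/(w-z)$. A saddle is \emph{simple} if $F_t'(w)\ne0$ and
\emph{degenerate} otherwise. The \emph{height} $h=L_{z,t}(w)$ of a simple
saddle is harmonic in $z$, and
\begin{equation}\label{eq:gradient}
 2\partial_zh=\frac t{w-z},\qquad \partial_th=-\log|w-z|.
\end{equation}
The \emph{barrier} $\Blev(z,t)$ is the largest $\lambda$ such that the
ends are connected in $\{L_{z,t}\ge\lambda\}$. A saddle is
\emph{connecting} if it lies in the closures of both components of
$\{L_{z,t}>\Blev(z,t)\}$.

\begin{proposition}[Known facts]\label{prop:known}
\cite[Propositions~2.1 and~2.5, Theorems~3.1 and~4.2, Lemma~4.7,
Corollaries~3.5 and~4.9]{HS2}
\begin{enumerate}
\item The barrier is continuous, and there is at least one connecting
saddle. Each connecting saddle is the unique minimum of the landscape on
some path joining the ends. Some Jordan curve around $z$ passes once
through each connecting saddle and is otherwise below the barrier.
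\item Off $A$, the function $\Blev(\cdot,t)/(M-t)$ differs by a constant
from the logarithmic potential of a probability measure $\mu_t$, with
support $S_t\subseteq\conv A$. Its atoms are the points $a$ with $p_a>t$,
and $a\in S_t$ for $t\le p_a$. As $t\to0$ and $t\to M$, it tends weakly
to $\eta/M$ and $\delta_c$.
\item Put $S_0=A\cup\{C=0\}$ and $S_M=\{c\}$. The sets $S_t$ are
Hausdorff-continuous on $[0,M]$, and their convex hulls decrease. Their
union $S=S_\eta$ is compact, connected, and definable in an o-minimal
structure. Each point of $S_{t_0}$, $t_0>0$, is the initial point of a
continuous path $\gamma(t)\in S_t$, $t_0\le t\le M$.
\item Let $0<t<M$ and $z\notin S_t$. The Cauchy transform $C_{\mu_t}(z)$ is
nonzero, and
\[
 W_t(z)=z+\frac t{(M-t)C_{\mu_t}(z)}
\]
is continuous in $(z,t)$. It is a simple saddle and the only connecting
one. The curve in \textup{(i)} exists also when $z\in A\setminus S_t$.
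\item Let $M=1$. If polynomials $H_j$ of degrees $D_j\to\infty$ have root
set $A$ and normalized multiplicities tending to the $p_a$, and if
$m_j/D_j\to t\in(0,1)$, then the normalized zero measures of $H_j^{(m_j)}$
tend to $\mu_t$ and the zero sets tend to $S_t$.
\item If $\eta$ is the zero divisor of $P$, then $S=\Sh_P$. For $0<t<\deg P$,
the set $S_t$ depends continuously on the coefficients of $P$.
\end{enumerate}
\end{proposition}

By (ii) and (iv), $W_t(z)\to z$ as $t\to0$, locally uniformly off $S_0$,
and $W_t(z)\to\infty$ as $t\to M$, uniformly outside every disk about $c$.
We therefore set $W_0(z)=z$ and $W_M(z)=\infty$.

\subsection{Persistence}
At a simple saddle the landscape has two higher and two lower sectors. In
a local holomorphic coordinate it is a constant plus $\Ree(v^2)$. We call
the real and imaginary $v$-axes the \emph{ascending} and
\emph{descending axes}.

\begin{lemma}\label{lem:test}
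Let $z_0\notin A$ and $0<t_0<M$, and let $w$ be a saddle at $(z_0,t_0)$.
\begin{enumerate}
\item Suppose that $w$ is simple, and that a closed curve winding once
about $z_0$ passes once through $w$, from one lower sector to the other,
and is otherwise lower than $w$. Then $z_0\notin S_{t_0}$ and
$W_{t_0}(z_0)=w$. This applies if $w$ is simple and is the only connecting
saddle.
\item If $w$ is connecting, then
$\Blev(z,t)\ge L_{z,t}(w)-o(|z-z_0|+|t-t_0|)$.
\item If $w$ is connecting and simple, then near $(z_0,t_0)$ the height of
its continuation is at most $\Blev$. The continuation is connecting
wherever equality holds.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The higher sectors lie in components of $\{L>L(w)\}$ about which the
curve has different winding numbers. By the maximum principle each
component contains an end. Hence $w$ is connecting and its height is the
barrier. The hypothesis persists when $z_0$ moves, if we reroute the curve
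along the descending axis of the continued saddle. So $\Blev(\cdot,t_0)$
is harmonic near $z_0$. For the last assertion use the curve in
Proposition~\ref{prop:known}(i); it must cross the path given there, and
can do so only at $w$.

(ii) Take a path joining the ends whose unique minimum is $w$, and attach
its initial point to the moved end $z$. The minimum of $L_{z,t}$ on it is
attained at a point $w'$ tending to $w$. Therefore
\[
 \Blev(z,t)\ge L_{z,t}(w')\ge L_{z_0,t_0}(w)+(L_{z,t}-L_{z_0,t_0})(w'),
\]
and the claim follows from the smoothness of $L$.

(iii) Reroute the same path along the ascending axis of the continued
saddle, which then is its unique minimum.
\end{proof}

The next lemma covers changes of coefficients, the addition of small
masses, and the addition of distant roots.

\begin{lemma}[Persistence]\label{lem:persist}
Let $B\subset\C$ be finite. Let $\eta_n$ be finite atomic measures of
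bounded total mass that tend vaguely to $\eta$, and whose atoms accumulate
only in $A\cup B\cup\{\infty\}$. Suppose that $0\le t\le M$, $z\notin S_t$,
and $W_t(z)\notin B$. If $t=M$, suppose also that the atoms stay bounded.
If $(z_n,t_n)\to(z,t)$, then $z_n\notin S_{t_n,\eta_n}$ for large $n$. For
$0<t<M$ we also have $W_{t_n,\eta_n}(z_n)\to W_t(z)$.
\end{lemma}
\begin{proof}
Up to additive constants, the potentials of $\eta_n$ converge with all
derivatives, locally uniformly off $A\cup B$.

Let $0<t<M$. Push the curve of Proposition~\ref{prop:known} off $B$, and
reroute it along the descending axis of the continued saddle.
Lemma~\ref{lem:test}(i) then applies, for large $n$, at all points near
$z$ that are not atoms of $\eta_n$. An atom of $\eta_n$ near $z$ has mass
less than $t_n$. It carries no mass of $\mu_{t_n,\eta_n}$, and so cannot
be an isolated point of the support.

Let $t=0$ and $t_n>0$. In the variable $v=(w-z_n)C(z)/t_n$, the landscape
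divided by $t_n$ tends, up to constants, to $\Ree v-\log|v|$. Apply
Lemma~\ref{lem:test}(i) to a small perturbation of the circle $|v|=1$.

Let $t=M$, and take a closed disk about $c$ not containing $z$. For $t_*$
close to $M$, its interior contains $S_{t_*}$ and all points with
$W_{t_*}\in B$. By the first case the disk contains $S_{t_*,\eta_n}$ for
large $n$. Since convex hulls decrease, it contains all later supports.
\end{proof}

\section{Lines and the caustic}\label{sec:lines}
In this section and the next two, $M=1$. The \emph{caustic} is
\[
 \mathcal C=\{F_t(w):0<t<1,\ tG'(w)=1\}.
\]
The rational function $G'$ is nonconstant, has degree at most $2s-2$, and
equals $1$ at infinity. Thus $\mathcal C$ is a union of at most $2s-2$
semialgebraic arcs $z_j(t)=F_t(w_j(t))$ with $w_j$ continuous. These arcs
are $C^1$, and
\begin{equation}\label{eq:caustic}
 z_j'(t)=-G(w_j(t)).
\end{equation}
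The velocity vanishes only if $z_j(t)=w_j(t)\in A$.

\subsection{A maximum principle}
Let $z(x)$, $x_1\le x\le x_2$, be a regular $C^1$ path that avoids
$S_0\cup S_1$ and has its endpoints outside $S$. Then $W_t(z(x))$ is
defined on a \emph{frame}, that is, on the part of
$[x_1,x_2]\times(0,1)$ outside a compact rectangle in its interior. We
call the path \emph{unbranched} if $W$ extends from a frame to a
continuous family $w_1(x,t)$ of simple saddles on all of
$[x_1,x_2]\times(0,1)$. A path avoiding the caustic is unbranched, because
the rectangle is simply connected and the frame is connected.

\begin{proposition}\label{prop:max}
Suppose that an unbranched path meets $S$. Then at some interior point
$(x,t)$ there is a saddle $w\ne w_1$ that is the mirror image of $w_1$ in
the tangent line at $z(x)$. Moreover, either $w$ is degenerate, or the
path is not straight in any neighborhood of $x$.
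\end{proposition}
\begin{proof}
Let $\mathcal T$ be the set of $(x,t)$ at which $w_1$ fails to be the only
connecting saddle. By Lemmas~\ref{lem:test}(i) and~\ref{lem:persist}, it is
closed. It misses the frame, and it is nonempty because the path meets $S$.
Let $h_1$ be the height of $w_1$. The continuous function $E=\Blev-h_1$
vanishes off $\mathcal T$, hence also on $\partial\mathcal T$. Its maximum
$E_*$ is therefore attained on $\mathcal T$. Among the maximum points in
$\mathcal T$ choose one with the largest $x$, and let $w\ne w_1$ be a
connecting saddle there.

We have $\Blev\le h_1+E_*$, with equality at this point. By
Lemma~\ref{lem:test}(ii), the functions $L_{z(x),t}(w)$ and $h_1$ have the
same gradient in $(x,t)$. By \eqref{eq:gradient}, this means
\[
 |w-z|=|w_1-z|,\qquad \Ree\frac{z'}{w-z}=\Ree\frac{z'}{w_1-z}.
\]
Thus $w$ and $w_1$ are mirror images in the tangent line.

Suppose now that $w$ is simple and that the path is locally straight. We
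may assume that $z(x)=x$ near the chosen point. For either of the two
saddles put $K=C(w(x,t))$ and $u=h+t\log t-t$. Then $u_x=\Ree K$ and
$u_t=\log|K|$, and differentiating the saddle equation gives $K_t=K_x/K$.
Hence $u_{xx}$, $u_{xt}$, $u_{tt}$ are the real parts of $K_x$, $K_x/K$,
$K_x/K^2$. Since $K^2-2K\Ree K+|K|^2=0$, we obtain
\begin{equation}\label{eq:elliptic}
 u_{xx}-2u_xu_{xt}+e^{2u_t}u_{tt}=0.
\end{equation}
This equation is elliptic where $K\notin\R$. That is the case here, since
$w=\overline{w_1}\ne w_1$. The difference $h-h_1$ of the two heights
therefore satisfies a linear elliptic equation without a term of order
zero. By Lemma~\ref{lem:test}(iii), $h-h_1\le E\le E_*$, with equality at
the chosen point. The strong maximum principle \cite[Theorem~3.5]{GT} gives
$h-h_1=E=E_*$ on a neighborhood. By Lemma~\ref{lem:test}(iii) again, that
neighborhood lies in $\mathcal T$. This contradicts the maximality of $x$.
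\end{proof}

\subsection{Counting branch points}
Put $N=F_1$. This rational function has degree $s-1$, its fixed points
are the points of $A$, and $N(\infty)=c$. We call a line \emph{generic} if
\begin{itemize}[leftmargin=2em]
\item it avoids $S_0\cup S_1$, the critical values of $N$, and the points
$F_t(w)$ with $F_t'(w)=F_t''(w)=0$;
\item it is not of the form $w+\R G(w)$ with $G'(w)\in\R$;
\item it is not the perpendicular bisector of a degenerate saddle and
another saddle at the same $(z,t)$.
\end{itemize}
The excluded lines form a semialgebraic set of dimension at most one.

Take a generic line as the real axis. The set
\[
 \Sigma=\{(x,t,w):x\in\R,\ 0<t<1,\ F_t(w)=x\}
\]
is an $s$-sheeted branched cover of the strip $\R\times(0,1)$. It has a
finite number $\beta$ of branch points, all of them simple.

\begin{lemma}\label{lem:two}
If $x_1<x_2$ lie in different components of $\R\setminus S$, then
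$[x_1,x_2]$ is not unbranched, and there are at least two branch points
over it.
\end{lemma}
\begin{proof}
The first assertion follows from Proposition~\ref{prop:max} and the last
genericity condition. If there were only one branch point, the monodromy
of the frame would be a transposition. It fixes the sheet $W$, so this
sheet would extend without branching. The same holds if there is no
branch point.
\end{proof}

Let $k$ be the number of real zeros of $\Imm N$. They are simple by
genericity, $k$ is even, and $k\le2s-2$. On the real axis, $\Imm N$ has
the sign of $\Imm C$. Put $\Rh=\R\cup\{\infty\}$ and
$\mathcal G=\Rh\cup N^{-1}(\Rh)$. A component of the complement of
$\mathcal G$ in the sphere is a \emph{face}. It is \emph{negative} or
\emph{positive} according to the sign of $\Imm w\cdot\Imm N(w)$ on it.

\begin{lemma}\label{lem:euler}
Let $n_-$ be the number of negative faces, $\chi_-$ the sum of their Euler
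characteristics, and $n_{\mathcal G}$ the number of components of
$\mathcal G$. Then
\begin{equation}\label{eq:euler}
 \beta=s+k-\chi_-,\qquad \chi_-\ge n_--(n_{\mathcal G}-1).
\end{equation}
Consequently $\beta\le2s-4+k$ if $k>0$, and $\beta\le2s-2$ if $k=0$. In
all cases $\beta\le4s-6$.
\end{lemma}
\begin{proof}
We compute the additive Euler characteristic of the semialgebraic set
$\Sigma$ \cite[Chapter~4]{vdD} in two ways. Projection to the strip gives
$s-\beta$. For the projection to $w$, write $F_t(w)=(1-t)w+tN(w)$. The
fiber is a point over each point of a negative face, an open interval over
each of the $k$ real zeros of $\Imm N$, and empty otherwise. This gives
$\chi_--k$.

By Alexander duality, the first Betti numbers of all faces add up to
$n_{\mathcal G}-1$. This proves the inequality in \eqref{eq:euler}. Each
component of $N^{-1}(\Rh)$ contains a pole of $N$, so there are at most
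$s-1$ of them. If $k>0$, then $n_{\mathcal G}\le s-1$, and each half-plane
contains a negative face. If $k=0$, then $n_{\mathcal G}\le s$ and
$n_-\ge1$.
\end{proof}

Lemmas~\ref{lem:two} and~\ref{lem:euler} prove the upper bound in
Theorem~\ref{thm:C}. They also make the length bound of
\cite[Theorem~4.2]{HS2} explicit.

\begin{corollary}
The length of $\partial S$ is at most $2s-3$ times the perimeter of
$\conv A$.
\end{corollary}
\begin{proof}
By definability, $\partial S$ is a finite union of points and $C^1$ arcs,
each arc having the complement of $S$ on at least one side. Almost every
line $\ell$ therefore meets $\partial S$ only at endpoints of components
of $\ell\cap S$. Apply Crofton's formula.
\end{proof}

\section{A polynomial bound for the number of holes}\label{sec:upper}
We cut the plane into cells free of the caustic. Within a cell, two holes
can be joined by a path that is straight except where it runs along a
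translate of the caustic, and Proposition~\ref{prop:max} applies to it.

\begin{theorem}\label{thm:upper}
For every measure $\eta$ with $s$ atoms, $S_\eta$ has $O(s^5)$ holes, with
an absolute implied constant.
\end{theorem}
\begin{proof}
\emph{1. The cells.}
Clear denominators in $F_t(w)=z$. The discriminant $D(z,t)$ of the
resulting polynomial in $w$ has total degree at most $2s-2$. For
$0<t<1$ it is not identically zero in $z$, so we may remove its factors
that depend only on $t$. Then $D(z,t)$ and the polynomial
$\overline D(z',t)$ with conjugate coefficients have no common factor.
Their resultant in $t$ is nonzero, has degree at most $(2s-2)^2$, and
vanishes at $(z,\overline z)$ for $z\in\mathcal C$. Hence $\mathcal C$ lies
in the zero set of a square-free real polynomial $f(x,y)$ of degree
$O(s^2)$.

Rotate the plane so that $f$ has constant leading coefficient in $y$ and
all but finitely many vertical lines are generic. Draw the vertical lines
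through the $O(s^4)$ real zeros of the $y$-discriminant of $f$, through
$S_0\cup S_1$, and through the finite endpoints of the arcs $z_j$. In each
open slab between these lines, $\{f=0\}$ consists of disjoint analytic
graphs. An arc $z_j$ that meets one of them traverses all of it, by
\eqref{eq:caustic}. By Lemma~\ref{lem:euler}, at most $4s-6$ of the graphs
belong to $\mathcal C$. They cut the slabs into $O(s^5)$ open \emph{cells}.

\smallskip\noindent\emph{2. Symmetric pairs along a translated caustic.}
For $\zeta\in\C$, let $Y_\zeta$ be the set of $w_0\notin A$ with the
following properties. First, $G'(w_0)\in(1,\infty)$ and $\Ree G(w_0)\ne0$.
Second, if $z=w_0-G(w_0)/G'(w_0)+\zeta$, then for some $t\in(0,1)$ two
distinct saddles at $(z,t)$ are mirror images in the line $z+\R G(w_0)$.

A line not containing $c$ carries only finitely many points $z$ with such
a symmetric pair. Indeed, if the line is $\R$, the pair $w,\overline w$
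satisfies $C(w)=\overline{C(\overline w)}$. This rational equation is
nontrivial because $c\notin\R$, and a nonreal $w$ determines $z$ and $t$.
So for fixed $w_0$ the set of $\zeta$ with $w_0\in Y_\zeta$ has dimension
at most one. Since $w_0$ lies on a curve, $Y_\zeta$ is finite for all
$\zeta$ outside a semialgebraic set of dimension at most one.

Let $m$ be the slope of $G(w_0)$. The mirror image of $w$ is
\[
 w^*=w_0+\zeta+\frac{1+im}{1-im}\,\overline{(w-w_0-\zeta)},
\]
and the pair condition says that $w^*\ne w$ and
$(w-z)C(w)=(w^*-z)C(w^*)\in(0,1)$. Thus $Y_\zeta$ is the projection of a
set of triples $(w_0,m,w)\in\R^5$ described by a bounded number of
polynomial equations and inequalities of degree $O(s)$. Such a set has
$O(s^5)$ connected components \cite[Chapter~7]{BPR}. Hence
$|Y_\zeta|=O(s^5)$ whenever $Y_\zeta$ is finite.

\smallskip\noindent\emph{3. Joining the holes in a cell.}
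Choose in each hole a point belonging to some cell, with all abscissae
distinct. Choose small $\zeta_+$ and $\zeta_-$, nearly vertical and
pointing up and down respectively, with $Y_{\zeta_\pm}$ finite. Translate
the lower boundary graph of each cell by $\zeta_+$ and the upper one by
$\zeta_-$. Over the compact interval spanned by the chosen points of the
cell, the translates lie inside the cell, and the chosen points lie
strictly between them.

Join two consecutive chosen points of a cell by the shortest graph lying
between the translates. This taut path is $C^1$, is straight away from its
points of contact, and is tangent to the translate at each such point. It
avoids the caustic, and it meets $S$ because its endpoints lie in different
holes. Proposition~\ref{prop:max} gives a symmetric pair at a point of
contact. By \eqref{eq:caustic}, this yields an element of $Y_{\zeta_+}$ or
$Y_{\zeta_-}$. A point of the caustic lies on the lower boundary of at most
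one cell, and likewise for upper boundaries. So different consecutive pairs
yield different elements. The number of holes is therefore at most the
number of cells plus $|Y_{\zeta_+}|+|Y_{\zeta_-}|$.
\end{proof}

\section{Three distinct roots}\label{sec:three}
For three roots, the count in Lemma~\ref{lem:euler} leaves very little
room for a hole. We exclude the one remaining configuration by an
inequality that measures how many zeros cross a line.

\subsection{A Budan--Fourier inequality}
Take a generic line as the real axis. For $x\in\R\setminus S$ put
\[
 \nu(x)=\int_0^1\bigl|\Arg C(W_t(x))\bigr|\dd t,
\]
where $\Arg$ is the principal argument. Since
$C(W_t(x))=(1-t)C_{\mu_t}(x)$, we have $\nu(-\infty)=\pi$ and
$\nu(+\infty)=0$.

\begin{lemma}\label{lem:budan}
For $x_1<x_2$ in $\R\setminus S$,
\[
 \Theta(x_1,x_2):=\nu(x_1)-\nu(x_2)-\int_{x_1}^{x_2}|\Imm C(x)|\dd x\ge0.
\]
\end{lemma}
\begin{proof}
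Let $H$ be a monic polynomial of degree $D$ with root set $A$, none of
whose nonzero derivatives vanishes at $x_1$ or $x_2$. For $0<\psi<\pi$,
let $V_\psi(x)$ be the number of sign changes in the sequence of
derivatives of the real polynomial $\Imm(e^{i\psi}H(x))$. By the
Budan--Fourier theorem \cite[Chapter~2]{BPR}, this polynomial has at most
$V_\psi(x_1)-V_\psi(x_2)$ zeros in $(x_1,x_2]$. The integral of the number
of zeros over $\psi$ is the total variation of $\arg H$, and
\[
 \int_0^\pi V_\psi(x_j)\dd\psi=\sum_{m=0}^{D-1}
 \left|\Arg\frac{H^{(m+1)}(x_j)}{H^{(m)}(x_j)}\right|.
\]
Now let $H$ run through a sequence as in Proposition~\ref{prop:known}(v).
For large $D$ no derivative vanishes at $x_j\notin S$, by
\cite[Theorem~3.1]{HS2}. If $m/D\to t\in(0,1)$, then
$H^{(m+1)}(x_j)/(DH^{(m)}(x_j))$ tends to $(1-t)C_{\mu_t}(x_j)\ne0$.
Divide the integrated inequality by $D$ and use dominated convergence.
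\end{proof}

\subsection{Contractibility}
\begin{theorem}\label{thm:three}
If $\eta$ has at most three atoms, then $S_\eta$ is contractible.
\end{theorem}
\begin{proof}
The set $S$ is connected and, being compact and definable, triangulable.
It suffices to show that it has no hole. This is clear for collinear
atoms. So let $a_1,a_2,a_3$, with masses $p_1,p_2,p_3$, span a triangle,
and suppose that $S$ has a hole. The hole lies inside the triangle.

\smallskip\noindent\emph{1. The choice of a line.}
Take as the real axis a line through $a_3$ and a point of the hole. It
separates $a_1$ from $a_2$. Put
\[
 q(x)=\Imm\left(\frac{p_1}{x-a_1}+\frac{p_2}{x-a_2}\right).
\]
The expression in parentheses is nonzero at $a_3$, so we can choose the
line with $q(a_3)\ne0$. After a reflection and a relabeling,
$q(a_3)<0$ and $\Imm a_1>0>\Imm a_2$.

Replace the line by a nearby generic one that passes above $a_3$. It still
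contains a point $x_0$ of the hole. In the new coordinates, $\Imm C<0$ on
a fixed real interval around $\Ree a_3$. The numerator of $\Imm C$ is a
polynomial of degree at most four. Two of its zeros are close to $a_3$,
and these are nonreal. Hence $k\le2$, and $\beta\le4$ by
Lemma~\ref{lem:euler}. By Lemma~\ref{lem:two} there are exactly two branch
points on each side of $x_0$, and equality holds in all the estimates of
Lemma~\ref{lem:euler}.

\smallskip\noindent\emph{2. An oval around one root.}
In particular $N^{-1}(\Rh)$ has two components. As $N$ has degree two,
each is a Jordan curve mapped homeomorphically onto $\Rh$. Suppose that
one of them lies in an open half-plane and bounds a positive face there.
Then $N$ maps that face conformally onto the half-plane. The inverse map
has relatively compact image, and so has exactly one fixed point. Thus the
face contains exactly one atom.

If $k=0$, equality forces a single negative face, which is triply
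connected. The two curves then bound disjoint positive faces in the same
half-plane. This is the upper half-plane, because $\Imm C<0$ on $\R$. But
it contains only one atom. Therefore $k=2$. Now equality forces
$n_{\mathcal G}=2$ and a doubly connected negative face. So one of the two
curves, say $O$, lies in an open half-plane and bounds a positive face
containing exactly one atom $a_j$.

We have $j\ne3$. Indeed, $N'(a_3)=1-1/p_3<0$, so $\Imm N<0$ along the
short vertical segment from $a_3$ to the real axis. The face containing
$a_3$ thus reaches that axis.

Since $\int_\R\Imm C=\pi(p_1-p_2-p_3)$, the number
$\Theta=\Theta(-\infty,+\infty)=\pi-\int_\R|\Imm C|$ satisfies
\[
 \Theta=2\pi p_1-2\int_\R(\Imm C)_+
       =2\pi(p_2+p_3)-2\int_\R(\Imm C)_-.
\]
The first integral is positive, because $k=2$. The second exceeds
$\pi p_3$ if the line is close enough to the original one: on the fixed
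interval around $\Ree a_3$, the atom $a_3$ contributes $\pi p_3-o(1)$ and
$q$ contributes a fixed positive amount. Hence
\begin{equation}\label{eq:small-flux}
 \Theta<2\pi p_j.
\end{equation}

\smallskip\noindent\emph{3. A period.}
On $\Sigma$ put $K=C(w)=t/(w-x)$ and
\[
 \omega=|\Imm K|\dd x+|\Arg K|\dd t.
\]
Where $w$ is nonreal, so is $K$, and the relation $x=w-t/K$ gives
\begin{equation}\label{eq:form}
 \omega=\pm\Imm\bigl(C(w)\dd w+\mathrm d(t\Log K-t)\bigr),
\end{equation}
with the sign of $\Imm K$. Off the branch points, $\omega$ has locally
Lipschitz coefficients in $(x,t)$, and by \eqref{eq:form} it is closed
almost everywhere. The coefficients are bounded near the branch points.
So Stokes' theorem applies to $\omega$ on $\Sigma$.

Consider the rectangle $[-X,X]\times[\varepsilon,1-\varepsilon]$, with $X$
large and then $\varepsilon$ small. Over its bottom and its vertical sides,
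the two saddles other than $W$ stay near the two poles of $N$. Over its
top they stay near $N^{-1}(x)$. One of them therefore traces a loop
$\lambda$ that is homotopic to $O$ in a half-plane with the atoms removed.
By \eqref{eq:form} and the residue theorem,
\begin{equation}\label{eq:period}
 \left|\oint_\lambda\omega\right|=2\pi p_j.
\end{equation}

Cut the rectangle at $x=x_0$. Each half contains two branch points. Its
boundary monodromy is an even permutation of three sheets that fixes $W$,
so it is trivial. The cover of each half thus consists of a single sheet
and a two-sheeted annulus. By Lemma~\ref{lem:two}, $W$ belongs to the
annulus. The periods of $\omega$ on the sheet $W$ around the two halves
tend to $-\Theta(-\infty,x_0)$ and $-\Theta(x_0,+\infty)$.

By Stokes' theorem, the period on the sheet of $\lambda$ around each half
is either zero or the negative of the period on $W$. Their sum is
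$\oint_\lambda\omega$. Since both values of $\Theta$ are nonnegative by
Lemma~\ref{lem:budan}, formula \eqref{eq:period} gives
$2\pi p_j\le\Theta$. This contradicts \eqref{eq:small-flux}.
\end{proof}

This proves Theorem~\ref{thm:A}(i).

\section{Distant roots and prescribed multiplicities}\label{sec:far}
We add the roots one at a time, each much farther away than the last.
The core then contains a path that follows the polygon through the
successive centroids. We arrange that any two nonadjacent edges of this
polygon cross. Here $\eta$ is the zero divisor of the polynomial, and we
write $S_t(P)$ for its supports.

A \emph{face} of a finite union of segments is a component of its
complement. Both constructions use the following count.

\begin{lemma}\label{lem:faces}
Let $K$ be a connected finite union of segments, $e$ a segment, and $Q$ a
finite set disjoint from $K\cup e$ that meets at least $n$ faces of $K$.
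Consider $m$ components of $e\setminus K$ with both endpoints in $K$.
Suppose that each passes through the center of a disk disjoint from $K$
that contains points of $Q$ on both sides of $e$. Then $Q$ meets at least
$n+m$ faces of $K\cup e$.
\end{lemma}
\begin{proof}
Add the $m$ components one at a time. Since $K$ is connected, each splits
a face into two faces, one on each side, and both meet $Q$. Adding the
rest of $e$ cannot lower the count.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(ii)]
Write $P_k=\prod_{j\le k}(z-a_j)^{r_j}$. Let $c_k$ be its centroid, and put
$e_k=[c_{k-1},c_k]$.

\smallskip\noindent\emph{1. The inductive statement.}
At stage $k\ge2$ we have $P_k$, numbers
$0<\tau_1<\dots<\tau_{k-1}<\deg P_k$ with $\tau_1<r_1$, open disks $D_j$
centered at $c_j$ for $j<k$, and bounded open convex sets
$E_2,\dots,E_k$. We put $D_k=\{c_k\}$ for the moment, and require
$D_{j-1}\cup D_j\subset E_j$. We also have a finite set $Q$, and a ray
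$\Lambda_k$ from $c_k$ lying on a line $\ell_k$. They satisfy:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Sh_{P_k}\subset\bigcup_jE_j$, and $S_t(P_k)\subset E_k$ for
$t\ge\tau_{k-1}$.
\item For $2\le j<k$, the set $S_t(P_k)$ misses $\partial E_j$ when
$\tau_{j-1}\le t\le\tau_j$, and
$S_{\tau_j}(P_k)\cap\overline{E_j}\subset D_j$.
\item If $i+2\le j$, then $e_i$ and $e_j$ cross transversally, $E_j$ misses
$D_{i-1}\cup D_i$, and $E_i$ misses $D_{j-1}\cup D_j$. Also
$c_k\notin\overline{E_j}$ for $j<k$.
\item $Q$ misses $\ell_k$ and all $\overline{E_j}$, and meets at least
$1+\binom{k-2}2$ faces of $e_2\cup\dots\cup e_k$.
\item $\ell_k$ misses $\overline{D_j}$ for $j<k$. The ray $\Lambda_k$ crosses
$e_2,\dots,e_{k-1}$ transversally at interior points. Any two of the
$k-1$ points consisting of these crossings and $c_k$ are separated on
$\Lambda_k$ by a point outside $\bigcup_j\overline{E_j}$.
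\end{enumerate}
For $k=2$ the core lies in $[a_1,a_2]$. Take a small disk $D_1$, a convex
neighborhood $E_2$ of this segment and of $D_1$, a perpendicular ray
$\Lambda_2$, and one distant point for $Q$.

\smallskip\noindent\emph{2. Adding a root.}
Normalize so that $c_k=0$ and $\Lambda_k=[0,\infty)$. Near each of $k-2$
separating points in (e), add to $Q$ two points on opposite sides of
$\ell_k$, outside all $\overline{E_j}$.

Let $\ell'$ be parallel and very close to $\ell_k$, on the side of
$c_{k-1}$. It misses $Q$ and the $\overline{D_j}$, $j<k$. It crosses all of
$e_2,\dots,e_k$ transversally at interior points. Mark points of $\ell'$
outside $\bigcup_j\overline{E_j}$ that separate these crossings, and one
more such point to the right of them all.

Let the roots of $P_k$ lie in $\{|z|<m\}$. For a small disk $D_k$ about $0$
and for $R>\rho>0$, put
\[
 \Pi=\{z:|\Imm z|<m,\ \rho<\Ree z<R+1\},\qquad
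 E_{k+1}=\conv(D_k\cup\Pi).
\]
A compact set disjoint from $\Lambda_k$ is disjoint from
$\overline{E_{k+1}}$ once $D_k$ is small and $\rho$ is large, for every
$R$. Choose $D_k\subset E_k$ and $\rho$ so that $\overline{E_{k+1}}$ misses
$Q$, the marked points, and the $\overline{D_j}$, $j<k$. Require also that
$\overline{D_k}$ miss $\ell'$ and the $\overline{E_j}$, $j<k$. Next choose
$\tau_k\in(\tau_{k-1},\deg P_k)$ with $S_{\tau_k}(P_k)\subset D_k$. Finally
put $a_{k+1}=R$ and let $R\to\infty$.

By Lemma~\ref{lem:persist}, the part of $S_t(P_{k+1})$ in any fixed disk
lies in an arbitrarily small neighborhood of $S_t(P_k)$, uniformly for
$0\le t\le\tau_k$. This gives (b) for all $j\le k$. The part outside
$\{|z|\le\rho+2m\}$ lies in the convex hull of the roots, and hence in
$\Pi$. In particular $S_{\tau_k}(P_{k+1})\subset E_{k+1}$. Since convex
hulls decrease, all later supports lie in $E_{k+1}$. This proves (a).

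The centroid $c_{k+1}$ tends to infinity along $\Lambda_k$. So (c) follows
from the old (e) and the choices made. Lemma~\ref{lem:faces} adds $k-2$
faces to the count in (d). Let $\Lambda_{k+1}$ be the ray from $c_{k+1}$
through a fixed point of $\ell'$. It tends to $\ell'$ on bounded sets,
which gives (e) and the rest of (d).

\smallskip\noindent\emph{3. Loops in the core.}
At stage $s$, choose a small disk $D_s$ about $c_s$ preserving (c), and
$\tau_s$ with $S_{\tau_s}(P_s)\subset D_s$. Then (b) holds for all
$j\le s$. Let $P$ be close to $P_s$. By Lemma~\ref{lem:persist}, (b) holds
for $P$ and $Q$ misses $\Sh_P$. Since $a_1\in S_{\tau_1}(P_s)$, the set
$S_{\tau_1}(P)$ meets $D_1$. Take a continuous path $\gamma(t)\in S_t(P)$
starting there. By (b) and induction on $j$, its restriction $\gamma_j$ to
$[\tau_{j-1},\tau_j]$ runs inside $E_j$ from $D_{j-1}$ to $D_j$.

Let $i+2\le j$. Deform $\gamma_i$ and $\gamma_j$ linearly to $e_i$ and
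$e_j$. By (c), the map $(t,t')\mapsto\gamma_i(t)-\gamma_j(t')$ has no zero
on the boundary of its parameter rectangle during the deformation. For the
crossing segments its boundary winding number is $\pm1$. Hence $\gamma_i$
and $\gamma_j$ meet, at a point of the convex set $E_i\cap E_j$. The part
of $\gamma$ between the two visits to this point is a loop in $\Sh_P$. It
is linearly homotopic, inside $\bigcup_lE_l$, to the corresponding loop of
the polygon $e_2\cup\dots\cup e_s$. The two loops thus have the same
winding numbers about the points of $Q$.

These polygonal loops generate the first homology group of the polygon.
Their winding numbers therefore distinguish its faces. Consequently,
points of $Q$ in different faces lie in different components of
$\C\setminus\Sh_P$. By (d) there are at least $1+\binom{s-2}2$ components,
and only one is unbounded.
\end{proof}

\section{Small masses and double crossings}\label{sec:small}
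A \emph{marked measure} is a pair $(\eta,b)$ with $b\notin S_0$. Put
\[
 g=G(b),\qquad \alpha=-G'(b),\qquad \theta(t)=F_t(b)=b-tg.
\]
We call $\theta$ the \emph{trail}, and use $X=-1/t$ interchangeably with
$t$ as its parameter. A parameter is \emph{selected} if
$\theta(t)\notin A\cup S_t$ and $W_t(\theta(t))=b$. It is \emph{free} if
in addition $\theta(t)\notin S$. At a selected parameter,
$F_t'(b)=t(\alpha-X)\ne0$. Write $\zeta=\sqrt{\alpha-X}$ for a local branch,
and put
\[
 \eta_\sigma=\eta+\sigma^2\delta_b,\qquad\sigma>0.
\]

We shall see that the new mass adds a strip along the trail, of rescaled
half-width $2|\Imm\zeta|$. If $\alpha$ is almost real, the strip is close
to a ray for $X<\Ree\alpha$ and to the inside of a parabola for
$X>\Ree\alpha$. A line nearly tangent to the parabola meets the strip
twice. The main task is to find a trail that is free on both sides of
$\Ree\alpha$.

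\subsection{The support near a small mass}
Substituting $w=b+\sigma gy$ in $G/(1+\sigma^2G/(w-b))$ gives, locally
uniformly for $y\ne0$,
\begin{equation}\label{eq:model}
 F_{t,\eta_\sigma}(b+\sigma gy)=\theta(t)+\sigma tg
 \left((\alpha-X)y+\frac1y+O(\sigma)\right).
\end{equation}
In the coordinates $w=b+\sigma gv/\zeta$ and $z=\theta(t)+\sigma tg\zeta\xi$,
the saddle equation becomes $\xi=v+1/v+O(\sigma)$.

\begin{lemma}\label{lem:local}
Let $t_0$ be selected. There is a disk $D$ about $z_0=\theta(t_0)$ such
that, as $(\sigma,t)\to(0,t_0)$, the $\xi$-coordinates of all points of
$S_{t,\eta_\sigma}\cap D$ approach $[-2,2]$ uniformly. Locally uniformly
for $\xi\notin[-2,2]$, the $v$-coordinate of $W_{t,\eta_\sigma}(z)$ tends to
the solution of $v+1/v=\xi$ with $|v|>1$.
\end{lemma}
\begin{proof}
\emph{1. The two local saddles.}
Let $\Delta$ be a small disk about $b$, in the coordinate in which
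$L_{z_0,t_0}$ is quadratic, with $F_{t_0}$ univalent near
$\overline\Delta$. Choose $\overline D\subset F_{t_0}(\Delta)$ disjoint
from $A\cup S_{t_0}\cup\overline\Delta$. The perturbed map has one simple
pole in $\Delta$ and converges uniformly near $\partial\Delta$. By the
argument principle it has exactly two critical points in $\Delta$, and
each $z\in\overline D$ has exactly two preimages there. By
\eqref{eq:model}, the critical values tend to $\xi=\pm2$. After an affine
change of $\xi$ tending to the identity, they equal $\pm2$.

Off the segment $[-2,2]$, the two preimages are holomorphic functions
$w_\pm(z)$, with heights $h_\pm$. The circle $|v|=1$ is mapped close to
the segment and encloses the pole. So, outside a fixed $\xi$-neighborhood
of the segment, exactly one preimage lies in $|v|<1$; call it $w_-$. Near
$\partial D$ the selected saddle converges to $W_{t_0}\ne b$, by
Lemma~\ref{lem:persist}. It is therefore $w_+$, and the perturbed barrier
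$\Blev_\sigma$ equals $h_+$ there.

\smallskip\noindent\emph{2. For bounded $\xi$, the barrier is $h_+$ or
$h_-$.}
Put $\Blev_0=\Blev(z_0,t_0)$. The circle $\partial\Delta$ consists of two
high and two low arcs. The midpoints of the high arcs are joined to the
two ends by paths above $\Blev_0$. The midpoints of the low arcs are joined
by a path below $\Blev_0$, which closes up through $\Delta$ to a curve
winding once about $z_0$. These paths avoid $b$, and their height gaps
persist. Completing them through $\Delta$ by the two axes, pushed slightly
off $b$, shows that $\Blev_\sigma\to\Blev_0$.

Suppose that $\Blev_\sigma$ is not a critical value of the perturbed
landscape in $\Delta$. Its level set in $\overline\Delta$ is then a compact
one-manifold with four boundary points. Following one side of an arc of
this set, we either join the two high arcs above $\Blev_\sigma$, or join
the two low arcs below $\Blev_\sigma$. Both contradict the definition of
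the barrier.

\smallskip\noindent\emph{3. Comparison on a lens.}
By \eqref{eq:gradient},
\[
 \mathrm d(h_+-h_-)=-\sigma^2\Ree\left(\sqrt{\xi^2-4}\,f(\xi)\dd\xi\right),
\]
where the root is asymptotic to $\xi$, and $f$ is holomorphic near the
segment and tends to $1$. Also $h_+=h_-$ at $\xi=\pm2$. Write $\xi=v+1/v$
with $v=e^{r+i\phi}$, $r\ge0$. Integration from the nearer endpoint gives
\[
 \sigma^{-2}(h_+-h_-)=2r-\sinh(2r)\cos2\phi
   +o(1)\min_\pm|\xi\mp2|^{3/2}.
\]
Fix $0<\kappa\le\frac12$, and let $\Lambda$ be the closed region around
$[-2,2]$ bounded by the curve $r=\kappa|\sin\phi|$. On this curve the main
term is at least
\[
 4r\sin^2\phi-2r^3\ge2\kappa|\sin\phi|^3,
\]
while the error is $o(1)|\sin\phi|^3$. Hence eventually $h_+\ge h_-$ on
$\partial\Lambda$, and $\Blev_\sigma\le h_+$ there by Step~2.

The function $\Blev_\sigma-h_+$ is subharmonic on the connected set
$D\setminus\Lambda$. It is nonpositive on $\partial\Lambda$ and zero near
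$\partial D$. By the strong maximum principle it vanishes identically. So
$D\setminus\Lambda$ misses the support, and the selected saddle there is
$w_+$. Let $\kappa\to0$.
\end{proof}

\subsection{Moving the mark}
We need a certificate of membership in the core that survives later
perturbations. A \emph{switch at $z$} is a triple $(z,t_1,t_2)$, with
$0<t_1<t_2<M$ and $z\notin A\cup S_{t_1}\cup S_{t_2}$, such that
$W_{t_1}(z)$ continues through simple saddles along $[t_1,t_2]$ to a
saddle other than $W_{t_2}(z)$. A switch forces $z\in S$. The trail
\emph{misses} it if $z\ne b$ and $z\notin\theta([t_1,t_2])$; then none of
the saddles involved equals $b$. By Lemma~\ref{lem:persist}, a compact
family of switches persists under small changes of coefficients. It also
persists for $\eta_\sigma$ with $\sigma$ small, if the trail misses it.

\begin{lemma}\label{lem:graft}
Let $J$ be a compact set of selected parameters of $(\eta,b)$, and
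$J_0\subseteq J$ a compact set of free ones. Fix $y\ne0$, put
$\Xi(X)=(\alpha-X)y+1/y$, and suppose that
\begin{equation}\label{eq:graft}
 |y\zeta|>1\quad\text{on }J,\qquad
 |\Imm\Xi|>2|\Imm\zeta|\quad\text{on }J_0.
\end{equation}
For small $\sigma$, the marked measure $(\eta_\sigma,b+\sigma gy)$ has the
following properties.
\begin{enumerate}
\item Its trail is $\theta(t)+\sigma tg(\Xi(X)+O(\sigma))$, and its value
of $\alpha$ is $\alpha-y^{-2}+O(\sigma)$.
\item $J$ is selected and $J_0$ is free.
\item Fix a compact set of pairs $(X,Y)$ with $X\in J$, $Y\in\R$, and
$|Y|<2|\Imm\zeta|$. The points $\theta(t)+i\sigma tgY$ carry a compact
family of switches. The new trail misses them if $|\Xi|>4\max_J|\zeta|$
on $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{eq:model} and its derivative in $y$. The new
mark is a saddle for each point of the new trail, and it has $v=y\zeta$.
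Since $|v|>1$, Lemma~\ref{lem:local} shows that $J$ is selected.

Suppose that $J_0$ fails to be free along a sequence $\sigma_n\to0$. Then
points $z_n$ of the new trails, with parameters $t_n\to t$ in $J_0$, lie
in $S_{\tau_n,\eta_{\sigma_n}}$, where $\tau_n\to\tau$. Their limit
$\theta(t)$ is outside $S$. Lemma~\ref{lem:persist} forces
$W_\tau(\theta(t))=b$, and hence $\tau=t$. By Lemma~\ref{lem:local}, the
numbers $(z_n-\theta(\tau_n))/(\sigma_n\tau_ng)$ approach
$[-2\zeta,2\zeta]$. But their imaginary parts tend to $\Imm\Xi$,
contradicting \eqref{eq:graft}.

For (iii), put $\varrho=\max_J|\zeta|$ and consider the times
$\tau=t(1+\sigma\lambda)$ with $|\lambda|\le3\varrho$. At time $\tau$ the
given point has $\xi=(\lambda+iY)/\zeta+O(\sigma)$. The limiting segment
crosses $(-2,2)$ transversally once and has its endpoints in $|\xi|\ge3$.
Along it, the solution with $|v|>1$ continues to the solution with
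$|v|<1$. By Lemma~\ref{lem:local} this is a switch. Since
$|\lambda+iY|<4\varrho$, the last assertion follows from (i).
\end{proof}

We always take $\sigma^2$ rational, so that rational masses remain rational.

\subsection{A trail free on both sides}
\begin{lemma}\label{lem:windows}
There are $X_*\in\R$ and a nondegenerate compact interval
$I\subset(0,\infty)$ with the following property. For every
$\varepsilon>0$ there is a marked measure with $62$ atoms and rational
masses such that $\alpha\notin\R$, $|\alpha-X_*|<\varepsilon$, and both
intervals $J_\pm=X_*\pm I$ are free.
\end{lemma}
\begin{proof}
When $\delta=\Imm\alpha>0$, write $X=\Ree\alpha+\delta x$ and
$y=y_0/\sqrt\delta$. Put $q(x)=|\Imm\sqrt{i-x}|$. This function is
increasing, and
\[
 q(x)^2=\frac{x+\sqrt{x^2+1}}2,\qquad x=q(x)^2-\frac1{4q(x)^2}.
\]
The two conditions in \eqref{eq:graft} become
\begin{equation}\label{eq:normalized}
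 |y_0|^2|i-x|>1,\qquad
 \bigl|\Imm\bigl((i-x)y_0+1/y_0\bigr)\bigr|>2q(x),
\end{equation}
and the new value of $\alpha$ tends to $\alpha-\delta y_0^{-2}$.

Call $T$ \emph{attainable with $n$ atoms} if every compact set of values
$x<T$ is free for some marked measure with $n$ atoms, rational masses, and
$\delta>0$. For $\eta=\frac12(\delta_{-1}+\delta_1)$ and $b=2+i$, we have
$\alpha=(-28+4i)/25$. All $t<\frac56$ are free by \cite[Lemma~5.1]{HS2}.
Thus $T_0=-\frac12$ is attainable with two atoms.

Let $T\ge-\frac12$ be attainable, and take the real number
$y_0=2q(T)>1$. Then \eqref{eq:normalized} holds for all $x<T$. The new
normalized parameter tends to $x+y_0^{-2}$. By Lemma~\ref{lem:graft},
$T+y_0^{-2}=q(T)^2$ is attainable with one more atom. Put
$T_{n+1}=q(T_n)^2$. This sequence increases, and
\[
 T_1>0.3,\qquad T_2>0.67,\qquad T_3>0.93,\qquad T_4>1.
\]
From $T_n=T_{n+1}-1/(4T_{n+1})$ we get $T_{n+1}^2\ge T_n^2+\frac7{16}$ for
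$n\ge4$. Hence $T_{59}>5$. Fix a marked measure with $61$ atoms for which
$-\frac72\le x\le5$ is free.

Now consider $y_0=(2-4i)/5$. Then $y_0^{-2}=i-\frac34$, and
\[
 \Imm\bigl((i-x)y_0+1/y_0\bigr)=\frac{7+4x}5.
\]
On $[-\frac72,-3]$ this is at most $-1$, and $2q<1$. On $[\frac92,5]$ it is
at least $5$, and $2q<5$. On both intervals $|y_0|^2|i-x|>1$. So
\eqref{eq:normalized} holds on both, for this $y_0$ and all nearby values.
The intervals are symmetric about $\frac34$. Put
$X_*=\Ree\alpha+\frac34\delta$ and $I=\delta[\frac{15}4,\frac{17}4]$.
Perturb $y_0$ so that $\alpha-\delta y_0^{-2}$ is nonreal and within
$\varepsilon$ of $X_*$, and apply Lemma~\ref{lem:graft} once more.
\end{proof}

\subsection{Two crossings for each pair}
\begin{theorem}\label{thm:double}
For every $k\ge2$ there is a polynomial with $62+k$ distinct roots whose
core robustly has at least $(k-1)(k-2)$ holes. A nonempty open set of lines
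meets this core in at least $2k$ components.
\end{theorem}
\begin{proof}
Use the parameter $x=X-X_*$, so that $J_\pm=\pm I$, and put
$J=J_+\cup J_-$. Choose distinct $T_1,\dots,T_k$ inside $I$. Choose open
intervals $I_j^\pm\ni\pm T_j$ with disjoint closures in the interior of
$J$. For $\kappa\ge0$ put
\[
 l_j(x)=\frac{x+T_j}{\sqrt{T_j}}-\kappa,\qquad x_+=\max\{x,0\}.
\]
For $\kappa=0$ we have $|l_j(x)|>2\sqrt{x_+}$ except at $x=\pm T_j$. Fix
$\kappa>0$ so small that this inequality holds on
$J\setminus(I_j^+\cup I_j^-)$, that $l_j$ vanishes in $I_j^-$, and that
$l_j(T_j)=2\sqrt{T_j}-\kappa>0$.

Start with a marked measure from Lemma~\ref{lem:windows}, with
$\varepsilon$ very small in terms of these data and $k$. Fix disjoint
convex neighborhoods $V^\pm$ of the two segments $\theta(J_\pm)$. We add
$k$ atoms in turn, and keep the following properties after step $j$.
\begin{enumerate}[label=\textup{(\alph*)}]
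\item $\alpha\notin\R$ and $|\alpha-X_*|<2^j\varepsilon$. The set $J$ is
selected, and its part outside the $I_i^\pm$, $i\le j$, is free. Also
$\theta(J_\pm)\subset V^\pm$.
\item Two connected finite unions of segments $K^\pm\subset V^\pm$ carry a
compact family of switches, one at each point, which the trail misses.
\item For each $i\le j$, the trail crosses a segment of $K^\pm$
transversally, at an interior point of it, with parameter in $I_i^\pm$.
\item A finite set $Q$ misses the core and the line of the trail. For
$j\ge1$ it meets at least $1+\binom{j-1}2$ faces of each of $K^\pm$.
\end{enumerate}
Initially $K^\pm$ are empty and $Q$ is one distant point.

\smallskip\noindent\emph{Step $j$.}
Add the segments $\theta(J_\pm)$ to $K^\pm$. If $j\ge2$, each crosses the
old set $j-1$ times by (c). By (a), the crossings are separated by $j-2$
points outside the core. Near each of these add to $Q$ two points outside
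the core, on opposite sides of the trail. Lemma~\ref{lem:faces} gives the
count in (d).

Apply Lemma~\ref{lem:graft} with
\[
 y=\frac{\sqrt{T_j}-\kappa}{\Imm\alpha}-\frac i{\sqrt{T_j}}.
\]
As $\alpha\to X_*$, we have, uniformly on $J$,
\[
 \Imm\Xi\to l_j(x),\qquad 2|\Imm\zeta|\to2\sqrt{x_+},\qquad
 |y\zeta|\to\infty,\qquad|\Xi|\to\infty,
\]
and $|y^{-2}|=O(|\Imm\alpha|^2)$. Hence, if $\varepsilon$ was small enough,
\eqref{eq:graft} holds for $J_0=J\setminus\bigcup_{i\le j}(I_i^+\cup I_i^-)$,
and (a) is preserved.

In the coordinates $z=\theta(t)+i\sigma tgY$ of Lemma~\ref{lem:graft}(iii),
the segments just added have $Y=0$. Add to $K^+$ also the perpendicular
segment
\[
 x=T_j,\qquad 0\le Y\le2\sqrt{T_j}-\kappa/2.
\]
All three new segments lie in $|Y|<2|\Imm\zeta|$; for $Y=0$ this uses
$\alpha\notin\R$. They therefore carry switches missed by the new trail.
The new trail is the graph $Y=\Imm\Xi+O(\sigma)$, which is close to $l_j$.
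It crosses $Y=0$ with parameter in $I_j^-$, and it crosses the
perpendicular segment with parameter in $I_j^+$.

For small $\sigma$ the new trail is close to the old one. So the earlier
switches and crossings persist, and $Q$ misses the new line. By
Lemma~\ref{lem:persist}, $Q$ also stays outside the core. This completes
the step.

\smallskip\noindent\emph{Conclusion.}
After $k$ steps, multiply the masses by a common denominator to obtain the
zero divisor of a polynomial. Its core contains $K^+\cup K^-$ and misses
$Q$. Both facts persist under small changes of coefficients. The set $Q$
meets at least $\binom{k-1}2$ bounded faces of $K^+$, which lie in $V^+$,
and as many bounded faces of $K^-$, which lie in $V^-$. Each of these faces
contains a hole. This gives $(k-1)(k-2)$ holes.

Finally, the last trail crosses segments of the core transversally at $2k$
points. They are separated from one another by points outside the core, by
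(a) and (c). The same holds for all nearby lines.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:double} prove Theorem~\ref{thm:B}.
Theorem~\ref{thm:double} also supplies the lower bound in
Theorem~\ref{thm:C}. We have not tried to reduce the number $62$.

\section{The order of growth}\label{sec:questions}
\begin{problem}
Is $H(s)=O(s^2)$? Is $\binom{d-2}2$ the largest number of holes in degree
$d$?
\end{problem}

We expect the first answer to be yes, but we prove only that the growth
of $H(s)$ lies between $s^2$ and $s^5$. The loss in
Theorem~\ref{thm:upper} comes from counting self-intersections of the
caustic, and symmetric pairs along it, by their algebraic degrees. A line,
by contrast, meets the caustic only $O(s)$ times, although our bound for
its degree is quadratic. The examples of Theorem~\ref{thm:double} have very
large multiplicities, so they do not bear on the second question.

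\end{document}
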